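\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Derbar}{\overline{Der}}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ground}{\mathbf{k}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\LRB}{\mathcal L_{\mathrm{HRB}}}
\newcommand{\LT}{\mathcal L_{\mathrm{Tri}}}

\begin{document}

\title{Homotopy relative Rota-Baxter Lie algebras, triangular $L_\infty$-bialgebras and the universal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lazarev, Sheng and Tang on the $L_\infty$-algebras governing homotopy relative Rota-Baxter Lie algebras and triangular $L_\infty$-bialgebras, and on the strict map between them. The theory of higher derived brackets is replaced by one observation: a derivation which preserves the ideal of a graph has a square which preserves it too.
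\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the main theorem of Lazarev, Sheng and Tang \cite[Theorems 4.9, 5.15 and 6.1]{LST}. It says that homotopy relative Rota-Baxter (RB) Lie algebras and triangular $L_\infty$-bialgebras are the Maurer-Cartan (MC) elements of two explicit $L_\infty$-algebras, and that a strict $L_\infty$-map between these algebras turns $r_\infty$-matrices into RB operators for the coadjoint representation. We reprove all of this as Theorems \ref{thm:RB} and \ref{thm:main}, with the same products and the same map. The only inputs are the definitions and the Leibniz and Jacobi identities of the canonical Poisson bracket.

\subsection{Higher derived brackets}
In \cite{LST} both $L_\infty$-algebras are obtained from Voronov's theorem on higher derived brackets \cite{Vor1}, \cite[Theorem 2]{Vor2}. Their MC elements are found using gauge transformations and weak filtrations. The map between them is assembled from the doubling theorem of Braun and Lazarev \cite{BL} and a diagram of $L_\infty$-extensions.

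The substantial ingredient is Voronov's theorem, which supplies the higher Jacobi identities. Voronov proves it by computing Jacobiators. Other proofs, valid in greater generality, use homotopy transfer \cite{Ban} or universal enveloping algebras \cite{Bor}. The later treatment of homotopy RB operators in \cite{CN} also rests on it. Our argument uses none of these results, and no Jacobiator of the products has to be computed.

\subsection{Homotopy relative Rota-Baxter Lie algebras}
These structures were introduced in \cite{LST0}; see \cite{CWZ} for recent work on the non-relative version. The RB identity says that a certain vector field is tangent to the graph of the operator. This way of reading an MC equation is well known, and is used for Lie subalgebras by Fr\'egier and Zambon \cite{FZ} and for Lie subalgebroids by Ji \cite{Ji}. In those papers the $L_\infty$-algebra is first provided by Voronov's theorem, and the graph then describes its MC elements.

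We reverse the order. The proposed products define a derivation $\delta$, and the problem is to show that $\delta^2=0$. The description by graphs does not require this equality, so it can be applied to the universal element. It shows that $\delta^2$ preserves the ideal of the universal graph. Since that ideal contains no nonzero function on the domain of the graph, $\delta^2$ must vanish. This is the step we believe to be new. Working with a universal element is itself a standard device, cf.\ \cite{CL,Vor2}.

\subsection{Triangular $L_\infty$-bialgebras}
The notion of an $r_\infty$-matrix is due to Bashkirov and A.~Voronov \cite{BV}, and we use the shifted version of \cite{LST}. The map to RB operators, and the idea of checking it on the two projections involved, are also taken from \cite{LST}. We note that this map is injective. Consequently the triangular algebra inherits its higher Jacobi identities from the RB algebra and needs no construction of its own. Injectivity also gives the converse implication, from the RB identity to the Yang-Baxter equation, which for ordinary Lie algebras is classical \cite{Kup}. The doubling map is handled, for all shifts at once, by the familiar identification of vector fields with fibrewise linear Hamiltonians.

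\subsection{Notation and conventions}
The field $\ground$ has characteristic zero, vector spaces are $\mathbb Z$-graded, $E[n]^i=E^{i+n}$, and the Koszul sign rule is in force. Dual spaces are pseudocompact. Tensor products involving them are completed, maps between them are continuous, and ideals are closed. We write $\hat S$ for the completed symmetric algebra, and a subscript $\geq k$ for its series of order at least $k$. The symbol $\Derbar$ denotes derivations without constant term. As in \cite{LST}, the adjoint action is on the right: $\ad_TX=[X,T]$. Numbered references to \cite{LST} are to the arXiv version.

\section{$L_\infty$-algebras and the universal MC element}\label{sec:univ}

In this section we recall the definition of an $L_\infty$-algebra in the form in which it will be verified. Let $E$ be a graded vector space with arbitrary degree one maps $\ell_k:S^kE\to E$, $k\geq1$, called products.

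By a \emph{base} we mean a local pseudocompact graded commutative algebra $\Lambda$ with a derivation $\delta$ of degree one. \emph{It is not assumed that $\delta^2=0$.} Extend the products $\Lambda$-linearly to $\Lambda\otimes E$ and let $\delta$ act on the first factor. The \emph{MC equation} for $\xi\in(\Lambda\otimes E)^0$ is
\begin{equation}\label{eq:MC}
\delta\xi+\sum_{k\geq1}\frac1{k!}\,\ell_k(\xi,\dots,\xi)=0,
\end{equation}
provided that the sum converges. Ordinary MC elements are its solutions over the base $(\ground,0)$.

Now take $\Lambda=\hat SE^*$, and let $\xi\in E^*\otimes E=\Hom(E,E)$ be the identity map. Equation \eqref{eq:MC} then prescribes the values of $\delta$ on the generators $E^*$, so it holds for exactly one derivation $\delta$. We call $(\Lambda,\delta,\xi)$ the \emph{universal solution}.

\begin{defi}
The products make $E[-1]$ an \emph{$L_\infty$-algebra} if the universal solution satisfies $\delta^2=0$, or equivalently $\delta^2\xi=0$. A \emph{strict $L_\infty$-map} is a linear map of degree zero commuting with all the products.
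\end{defi}

This is the usual definition: $\delta$ is the Chevalley-Eilenberg differential, and the homogeneous components of $\delta^2\xi=0$ are the higher Jacobi identities for the $\ell_k$. In particular, an $L_\infty$-structure on $\g$ is an element $m\in\Derbar\hat S(\g^*[-1])$ of degree one with $m^2=0$.

\section{Homotopy relative Rota-Baxter Lie algebras}

Let $\g$ and $V$ be graded vector spaces of any dimension, and put
\[
U=\g^*[-1],\qquad W=V^*[-1],\qquad A=\hat SU,\qquad B=\hat SW,\qquad R=A\otimes B.
\]
The \emph{weight} of a monomial in $R$ is its number of factors from $W$. Let $\epsilon:R\to B\subset R$ be the algebra map which kills $U$ and fixes $W$.

Let $M\subset\Derbar R$ be the graded Lie algebra of derivations preserving weight. Restriction to $U$ and to $W$ gives
\[
M=\Derbar A\ltimes\big(A\otimes\gl(V)\big).
\]
An element $\Phi=(m,\rho)\in M^1$ with $\Phi^2=0$ is an $L_\infty$-structure $m$ on $\g$ together with a \emph{representation} $\rho$ on $V$. The constant term of $\rho$ is a differential on $V$; see Remark \ref{rem:differential}.

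Let $\h\cong\Hom(U,B_{\geq1})$ consist of the derivations of $R$ which kill $W$ and send $U$ into $B_{\geq1}$. A composite of two of them kills $U\oplus W$, so $\h$ is abelian. Define a projection $P:\Derbar R\to\h$ by
\[
(PX)u=\epsilon(Xu),\qquad u\in U.
\]
Note that $P(M)=0$. Every $T\in\h^0$ raises weight by at least one, so the series $e^{\pm T}$ converge to mutually inverse automorphisms of $R$. For $u\in U$, $b\in B$ and $\Phi\in M$ we have
\begin{equation}\label{eq:exp}
e^Tu=u+Tu,\qquad e^Tb=b,\qquad e^{\ad_T}\Phi=e^{-T}\Phi e^T.
\end{equation}

\begin{defi}[{\cite[Definitions 4.3 and 4.7]{LST}}]\label{def:RB}
Let $\Phi=(m,\rho)\in M^1$ satisfy $\Phi^2=0$. An element $T\in\h^0$ is a \emph{homotopy relative RB operator} if $P(e^{\ad_T}\Phi)=0$. The triple $(m,\rho,T)$ is then a \emph{homotopy relative RB Lie algebra}.
\end{defi}

Following \cite[Corollary 4.8]{LST}, define products on $E=M[1]\oplus\h$ by
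\begin{equation}\label{eq:RBproducts}
\begin{aligned}
\ell_2(X[1],Y[1])&=(-1)^{|X|}[X,Y][1],\\
\ell_{k+1}(X[1],\theta_1,\dots,\theta_k)&=P[\cdots[X,\theta_1],\dots,\theta_k],\qquad k\geq1,
\end{aligned}
\end{equation}
for $X,Y\in M$ and $\theta_i\in\h$. The second expression is graded symmetric in the $\theta_i$ because $\h$ is abelian. We extend by symmetry and set all other products equal to zero. The space $E[-1]$ with these products is denoted by $\LRB(\g,V)$.

Let $(\Lambda,\delta)$ be a base and let $\xi=(\Phi[1],T)\in(\Lambda\otimes E)^0$. We regard $\Phi$ and $T$ as $\Lambda$-linear derivations of $\Lambda\otimes R$, and \eqref{eq:exp} remains valid. The derivation $\delta$ acts on the first factor of $\Lambda\otimes R$, so applying it to the coefficients of $\Phi$ or $T$ amounts to taking a commutator. By \eqref{eq:RBproducts} and $P\Phi=0$, the components of the MC equation in $M[1]$ and in $\h$ are
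\begin{equation}\label{eq:components}
[\delta,\Phi]+\Phi^2=0,\qquad [\delta,T]+P(e^{\ad_T}\Phi)=0.
\end{equation}
Here the series converges because its $k$-th term raises weight by at least $k$.

The \emph{ideal of the graph} of $T$ is the ideal $J\subset\Lambda\otimes R$ generated by the elements $u+Tu$, $u\in U$.

\begin{lem}\label{lem:graph}
With this notation:
\begin{enumerate}
\item $J\cap(\Lambda\otimes B)=0$.
\item The element $\xi$ satisfies the MC equation if and only if the derivation $d=\delta+\Phi$ satisfies $d^2=\delta^2$ and $d(J)\subset J$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:exp}, $J=e^T(\ker\epsilon)$ is the kernel of $\pi=\epsilon e^{-T}$. Since $\pi$ is the identity on $\Lambda\otimes B$, (1) follows.

The first equation in \eqref{eq:components} says that $d^2=\delta^2$. For $u\in U$ we have $\delta u=0$ and $\delta(Tu)\in\Lambda\otimes B$, so
\[
\pi d(u+Tu)=\delta(Tu)+\epsilon e^{-T}\Phi e^Tu=\big([\delta,T]+P(e^{\ad_T}\Phi)\big)u.
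\]
An element of $\Lambda\otimes\h$ is determined by its values on $U$. Hence the second equation in \eqref{eq:components} holds exactly when $d$ maps the generators of $J$ into $J$, that is, when $d(J)\subset J$.
\end{proof}

\begin{theorem}\label{thm:RB}
The products \eqref{eq:RBproducts} make $\LRB(\g,V)$ an $L_\infty$-algebra. Its MC elements are precisely the homotopy relative RB Lie algebra structures on $\g$ and $V$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:graph} to the universal solution $\xi=(\Phi[1],T)$. The operator $\delta^2=d^2$ commutes with $\delta$ and with $d$, hence with their difference:
\[
[\delta^2,\Phi]=0.
\]
It also preserves $J$, because $d$ does. Thus, for every $u\in U$,
\[
[\delta^2,T]u=\delta^2(u+Tu)\in J\cap(\Lambda\otimes B)=0.
\]
Together these say that $\delta^2\xi=0$, which is the first assertion. Over the base $(\ground,0)$, the equations \eqref{eq:components} are those of Definition \ref{def:RB}.
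\end{proof}

\section{Shifted Poisson algebras and $r_\infty$-matrices}

From now on $\g$ is finite-dimensional, as in \cite[Sections 5 and 6]{LST}. Fix $n\in\mathbb Z$ and take $V=\g^*[n-2]$, so that $W=\g[1-n]$. Choose dual homogeneous bases $x^i$ of $U$ and $p_i$ of $W$. The algebra $R$ carries the canonical Poisson bracket of degree $-n$, determined by
\[
\{p_i,x^j\}=\delta_i^j,\qquad \{x^i,x^j\}=\{p_i,p_j\}=0.
\]
It lowers weight by one, and it makes $R[n]$ a graded Lie algebra with subalgebra $R_{\geq2}[n]$. We omit the shift when writing elements. The Leibniz and Jacobi identities say that
\[
H:R[n]\to\Der R,\qquad H(f)=\{f,-\},
\]
is a map of graded Lie algebras. Put $\s=B_{\geq2}[n]$, an abelian subalgebra, and define the \emph{double}\footnote{The formula in \cite[Definition 5.1]{LST} has an extra factor $(-1)^{n|f^i|}$, which depends on the sign conventions for the pairing and the suspensions. The substitution $x^i\mapsto(-1)^{n|x^i|}x^i$ converts one formula into the other, and affects neither $B$ nor $\epsilon$.}
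\[
D:\Der A\to R[n],\qquad D\Big(\sum_if^i\partial_i\Big)=\sum_if^ip_i,\qquad\text{where }\partial_i=\partial/\partial x^i.
\]

\begin{lem}\label{lem:H}
\begin{enumerate}
\item The double is a map of graded Lie algebras, and $HD(Q)|_A=Q$. If $Q\in\Derbar A$, then $D(Q)\in R_{\geq2}[n]$ and $HD(Q)\in M$.
\item The map $H$ embeds $\s$ in $\h$, and $H\epsilon=PH$ on $R_{\geq2}[n]$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts follow from the fact that $\{-,x^j\}$ is the right partial derivative in $p_j$.

(1) The elements of weight one form a Lie subalgebra $(A\otimes W)[n]$, and $H$ takes them to derivations preserving weight. So $f\mapsto H(f)|_A$ is a Lie algebra map from this subalgebra to $\Der A$. It is inverse to $D$, since $\{\sum_if^ip_i,x^j\}=f^j$. If no $f^i$ has a constant term, then $D(Q)$ has order at least two, so $HD(Q)$ has no constant term.

(2) For $r\in\s$, the derivation $H(r)$ kills $W$ and sends the $x^j$ to the partial derivatives of $r$. These lie in $B_{\geq1}$, and in characteristic zero they determine $r$. For $f\in R_{\geq2}[n]$, both $H(\epsilon f)$ and $PH(f)$ kill $W$ and send $x^j$ to $\{\epsilon f,x^j\}=\epsilon\{f,x^j\}$.
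\end{proof}

Let $m$ be an $L_\infty$-structure on $\g$. By Lemma \ref{lem:H}(1), $HD(m)$ is an element of $M^1$ of square zero whose first component is $m$. Its second component is given by
\[
HD(m)\,p_i=D[m,\partial_i]=-(-1)^{|x^i|}\sum_j\partial_i(mx^j)\,p_j.
\]
The Jacobian matrix of $m$ is the matrix of the adjoint representation, and the $p_i$ are coordinates on the shifted dual of $\g$. This is therefore the \emph{coadjoint representation}, and we write $HD(m)=(m,\ad^*)$.

\begin{defi}[{\cite[Definitions 5.7 and 5.12]{LST}}]\label{def:r}
An \emph{$n$-shifted $r_\infty$-matrix} for $(\g,m)$ is an element $r\in\s^0$ with $\epsilon(e^{\ad_r}Dm)=0$. The triple $(\g,m,r)$ is then a \emph{triangular $n$-shifted $L_\infty$-bialgebra}.
\end{defi}

The series converges because $\ad_r$ raises weight. Its sum lies in $R_{\geq2}[n]$, where $\epsilon$ coincides with the projection onto $\s$ used in \cite{LST}.

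Following \cite[Corollary 5.14]{LST}, define products on $E'=(\Derbar A)[1]\oplus\s$ by
\begin{equation}\label{eq:Tproducts}
\begin{aligned}
\ell'_2(Q[1],Q'[1])&=(-1)^{|Q|}[Q,Q'][1],\\
\ell'_{k+1}(Q[1],r_1,\dots,r_k)&=\epsilon\{\cdots\{DQ,r_1\},\dots,r_k\},\qquad k\geq1.
\end{aligned}
\end{equation}
As before, we extend by symmetry and set all other products equal to zero. The space $E'[-1]$ with these products is denoted by $\LT(\g)$.

\section{From triangular $L_\infty$-bialgebras to homotopy relative Rota-Baxter Lie algebras}

We can now complete the proof of the main theorem.

\begin{theorem}\label{thm:main}
Let $\g$ be a finite-dimensional graded vector space and let $n\in\mathbb Z$.
\begin{enumerate}
\item The products \eqref{eq:Tproducts} make $\LT(\g)$ an $L_\infty$-algebra. Its MC elements are precisely the triangular $n$-shifted $L_\infty$-bialgebra structures on $\g$.
\item The formula $F(Q[1],r)=(HD(Q)[1],H(r))$ defines an injective strict $L_\infty$-map
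\[
F:\LT(\g)\to\LRB(\g,\g^*[n-2]).
\]
On MC elements it is the correspondence $(m,r)\mapsto(m,\ad^*,H(r))$.
\item Let $m$ be an $L_\infty$-structure on $\g$. An element $r\in\s^0$ is an $n$-shifted $r_\infty$-matrix if and only if $H(r)$ is a homotopy relative RB operator for the coadjoint representation on $\g^*[n-2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:H}, $F:E'\to E$ is well defined and injective. It respects the first lines of \eqref{eq:Tproducts} and \eqref{eq:RBproducts} because $HD$ is a Lie algebra map. It respects the second lines because $H$ is a Lie algebra map and $H\epsilon=PH$:
\begin{equation}\label{eq:strict}
H\epsilon\{\cdots\{DQ,r_1\},\dots,r_k\}=P[\cdots[HD(Q),H(r_1)],\dots,H(r_k)].
\end{equation}
The remaining products vanish on both sides. Thus $F$ identifies $E'$ with a subspace of $E$ closed under the products, and the higher Jacobi identities for $E'$ follow from Theorem \ref{thm:RB}.

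By \eqref{eq:Tproducts} and $\epsilon Dm=0$, the MC equation for $(m[1],r)$ consists of $m^2=0$ and $\epsilon(e^{\ad_r}Dm)=0$. This proves (1). Since $HD(m)=(m,\ad^*)$, it also completes the proof of (2).

Finally, put $Q=m$ and $r_1=\dots=r_k=r$ in \eqref{eq:strict}, divide by $k!$ and sum over $k$. Only finitely many terms contribute in each weight, and we obtain
\[
H\big(\epsilon(e^{\ad_r}Dm)\big)=P\big(e^{\ad_{H(r)}}(m,\ad^*)\big).
\]
As $H$ is injective on $\s$, this proves (3).
\end{proof}

\begin{rem}\label{rem:differential}
In \cite{LST} the factor $A\otimes\gl(V)$ of $M$ is written as $A_{\geq1}\otimes\gl(V)$, which forces the differential of $V$ to be zero. This defines a Lie subalgebra $M_+\subset M$. The subspace $M_+[1]\oplus\h$ is closed under \eqref{eq:RBproducts}, so Theorem \ref{thm:RB} holds for it verbatim. Moreover, $F(Q[1],r)$ lies in this subspace exactly when $Q$ has no linear part. In general the coadjoint representation carries the differential dual to that of $\g$, so constant terms must be allowed in the target of \cite[Theorem 6.1]{LST}. This is the reason for our choice of $M$.
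\end{rem}

\begin{rem}
Let $\Lambda$ be a base with $\delta^2=0$ and with maximal ideal $\mathfrak m$ preserved by $\delta$. In \cite{LST}, $\Lambda$-linear structures of the two kinds are defined as MC elements of $\mathfrak m\otimes E$ and $\mathfrak m\otimes E'$. A degree zero element of $\mathfrak m\otimes E$ is the image of the universal element under a unique algebra map $\hat SE^*\to\Lambda$, and \eqref{eq:MC} says that this map commutes with the differentials. The same holds for $E'$. Hence the representability statements \cite[Theorems 4.12 and 5.18]{LST} follow as well.
\end{rem}

\end{document}
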